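\documentclass[reqno,a4paper]{amsart}
\usepackage{amssymb,a4wide}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\mult}{mult}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{qn}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\title{Koszul homology and the toral rank conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We bound the total Betti number of a space with an almost free action of a compact connected Lie group of rank $r$ in terms of the Koszul homology of the relations among its characteristic classes. Halperin's toral rank conjecture follows when there are at most $r+2$ relations, and when the relations generate an ideal in the linkage class of a complete intersection. No formality hypothesis is needed. For each $\theta<\frac12$ we also obtain a bound exponential in $r$ when there are at most $(1+\theta)r$ relations. The general conjecture remains open.
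\end{abstract}

\maketitle

\section{Introduction}

We study an invariant $\kappa$ of a finite-dimensional commutative algebra, namely the normalised dimension of the Koszul homology of its relations. It gives a lower bound for the cohomology of a space with an almost free group action that depends only on the cohomology ring of the orbit space and the characteristic classes. We use it to prove new cases of the toral rank conjecture, but we do not prove the conjecture in general. The limits of the method are described in \S\ref{sec:scope}.

Coefficients are rational, and $b(X)=\dim H^*(X)$. We write $G$ for a compact connected Lie group of rank $r\geq1$, and $X$ for a connected finite $G$-CW complex on which $G$ acts \emph{almost freely}, that is, with finite stabilisers. The equivariant cohomology of $X$ is then $H^*(X/G)$, and there is a characteristic homomorphism
\[
R:=H^*(BG)=\Q[x_1,\dots,x_r]\longrightarrow H^*(X/G).
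\]
We call its kernel $I_X$ the \emph{ideal of relations}, and its image $C_X$ the \emph{characteristic algebra}. Since $C_X$ is finite-dimensional, $I_X$ needs at least $r$ generators.

\subsection{The toral rank conjecture}

Halperin \cite{Ha85} conjectured that $b(X)\geq2^r$. This is known for $r\leq3$ \cite{AP}, and the general bounds in \cite{AP,Am} are linear in $r$. Zoller \cite{Zo} obtained better bounds when the dimension of $X$ is also taken into account. The analogue with mod $2$ coefficients was proved by VandeBogert and Walker \cite{VW}, see also \cite{V}, but it does not imply the rational statement.

If $X/G$ is formal, then $b(X)$ is the total rank of the minimal free resolution of the $R$-module $H^*(X/G)$, as used by Ustinovskii \cite{Us}. The conjecture then follows from Walker's theorem \cite{Wa} that a non-zero $R$-module of finite length has total Betti number at least $2^r$. The work closest to ours is that of Amann and Zoller \cite{AZ}, who extend this argument to several weaker kinds of formality. One of these, \emph{formal core}, asks for a suitable subalgebra of $H^*(X/G)$ containing $C_X$ to be realised by a morphism from a formal model.

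Some input of this kind is needed in order to apply Walker's theorem. Indeed, Iyengar and Walker \cite{IW} constructed differential graded $R$-modules with non-zero finite-dimensional cohomology and rank less than $2^r$. We use the multiplication of cochains instead, and place no restriction on Massey products.

\subsection{The main inequality}

By an \emph{even algebra} we mean a finite-dimensional commutative graded algebra $B$, concentrated in non-negative even degrees, with $B^0=\Q$. A \emph{presentation} of $B$ is an isomorphism $B\cong P/(f_1,\dots,f_N)$, where $P$ is a polynomial ring on $e$ variables of positive even degrees and the $f_i$ are homogeneous. The least possible value of $N-e$ is the \emph{deviation} of $B$.

\begin{defn}\label{def:kappa}
Given a presentation of $B$, let $K(f;P)=P\otimes\Lambda(z_1,\dots,z_N)$, with $dz_i=f_i$, be the Koszul complex, and let $H_*(f;P)$ be its homology. Put
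\[
\kappa(B)=2^{e-N}\dim H_*(f;P).
\]
\end{defn}

By Lemma \ref{lem:indep}, this does not depend on the presentation. We prove the following in \S\ref{subsec:proof}.

\begin{thm}\label{thm:main}
Let $B$ be an even algebra, and let $\varphi:B\to H^*(X/G)$ be a homomorphism of graded algebras whose image contains $C_X$. Then
\[
b(X)\;\geq\;2^r\,\frac{b(X/G)}{\kappa(B)}.
\]
\end{thm}

\subsection{New cases of the conjecture}

When $B$ is a subalgebra of $H^*(X/G)$ with $\kappa(B)=\dim B$, Theorem \ref{thm:main} gives the conjectured bound. This equality is obvious for complete intersections, but it holds much more widely.

Recall that proper ideals $I$ and $I'$ of a regular local ring are \emph{linked} if $I=J:I'$ and $I'=J:I$ for an ideal $J$ generated by a regular sequence. An ideal is \emph{licci} if it can be joined to a complete intersection by finitely many links. We call $B$ licci if, in some presentation, its defining ideal becomes licci after localising at the origin.

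\begin{thm}\label{thm:trc}
Let $\mathcal K$ be the smallest class of even algebras that contains all those of deviation at most $2$ and all licci ones, and is closed under
\begin{enumerate}
\item tensor products, and
\item passing from $B$ to an even algebra $B[w_1,\dots,w_m]/(g_1,\dots,g_m)$, with the $g_i$ homogeneous.
\end{enumerate}
If $C_X$ is contained in a subalgebra $B\subseteq H^*(X/G)$ that belongs to $\mathcal K$, then
\[
b(X)\;\geq\;2^r\,\frac{b(X/G)}{\dim B}\;\geq\;2^r.
\]
In particular, the toral rank conjecture holds if $I_X$ is generated by at most $r+2$ elements, or is licci at the origin.
\end{thm}

Even algebras with at most two generators are licci \cite{PS}, and so are Gorenstein ones with three generators \cite{Wat}. Hence $\mathcal K$ contains algebras of arbitrarily large deviation.

\subsection{Actions with few relations}

With more relations we lose a factor, which can be controlled by their number alone.

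\begin{thm}\label{thm:few}
If $I_X$ is generated by $r+k$ homogeneous elements, then
\[
b(X)\;\geq\;2^{r-1}\Big/\binom{k+\lceil r/2\rceil-1}{k}.
\]
In particular, if $k\leq\theta r$ with $0<\theta<\frac12$, then $b(X)\geq\frac12c_\theta^{\,r}$, where
\[
c_\theta=\frac{2\,(2\theta)^\theta}{(1+2\theta)^{\theta+1/2}}>1.
\]
\end{thm}

Since $c_\theta\to2$ as $\theta\to0$, actions with $r+o(r)$ relations satisfy $b(X)\geq2^{r-o(r)}$.

\section{The invariant $\kappa$}\label{sec:kappa}

This section is purely algebraic. Given a presentation $B=P/I$, let $\mm$ be the ideal generated by the variables, and let $S_0=P_\mm$. This is a regular local ring of dimension $e$, and we also write $I$ for $IS_0$. The homology $H_*(f;P)$ is finitely generated and annihilated by $I$. It is therefore finite-dimensional and equal to $H_*(f;S_0)$.

\subsection{Independence of the presentation}

\begin{lem}\label{lem:indep}
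The number $\kappa(B)$ does not depend on the presentation. It can be computed from any generating sequence of $I$ in $S_0$, homogeneous or not.
\end{lem}

\begin{proof}
Suppose that we append $g=\sum c_if_i$ to a generating sequence $f$, with corresponding exterior variable $z$. Then $z-\sum c_iz_i$ is a cycle, so $K(f,g;S_0)$ is the direct sum of $K(f;S_0)$ and a shifted copy of it. Thus $2^{-N}\dim H_*$ is unchanged. Comparing two generating sequences with their concatenation shows that they give the same value.

Next, adjoin a variable $u$ that maps to the class in $B$ of a homogeneous element $g\in P$. The new defining ideal is generated by $f$ and $u-g$, so $e$ and $N$ both increase by one. The substitution $u\mapsto g$ gives a quasi-isomorphism $K(f,u-g;P[u])\to K(f;P)$, so the value is again unchanged. Given two presentations, we can reach one on the union of their sets of variables from either of them by such steps.
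\end{proof}

\begin{lem}\label{lem:closure}
The ratio $\kappa(B)/\dim B$ is multiplicative under tensor products. It is unchanged by operation \textup{(2)} of Theorem \ref{thm:trc}.
\end{lem}

\begin{proof}
The first claim follows from the K\"unneth formula.

For the second, let $B'=B[w]/(g)$, and let $\bar g_i\in\Q[w]$ be the reduction of $g_i$ modulo $B^{>0}$. The quotient $\Q[w]/(\bar g)$ has finite dimension, say $c$, so $\bar g$ is a regular sequence. Any finite-dimensional graded $B$-module $M$ has a filtration with $\dim M$ quotients isomorphic to $\Q$. It follows that $H_j(g;M[w])=0$ for $j>0$, and that $\dim H_0(g;M[w])=c\dim M$.

Taking $M=B$ gives $\dim B'=c\dim B$. Now lift the $g_i$ to $P[w]$. The double complex $K(f,g;P[w])$ has a spectral sequence with second page $H_j\bigl(g;H_i(f;P)[w]\bigr)$, which is concentrated in $j=0$. Hence $\dim H_*(f,g;P[w])=c\dim H_*(f;P)$. Since $N-e$ has not changed, $\kappa(B')=c\,\kappa(B)$.
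\end{proof}

\subsection{Small deviation}

Suppose that $e\geq1$ and that $I$ is generated by $e+k$ elements. The residue field is infinite, so $e$ general linear combinations of the generators generate a reduction $J$ of $I$ \cite{NR}. In particular they form a regular sequence in $S_0$. After a linear change of generators we have $I=J+(y_1,\dots,y_k)$. The ring $A=S_0/J$ is Artinian and Gorenstein, and Lemma \ref{lem:indep} gives
\begin{equation}\label{eq:reduce}
\kappa(B)=2^{-k}\dim H_*(y_1,\dots,y_k;A).
\end{equation}

The next result is the Artinian case of a duality argument of Avramov and Herzog \cite{AH}.

\begin{prop}\label{prop:dev}
If $B$ has deviation at most $2$, then $\kappa(B)=\dim B$.
\end{prop}

\begin{proof}
The case $B=\Q$ is trivial. Otherwise we use \eqref{eq:reduce} with $k\leq2$. Put $h_i=\dim H_i(y;A)$, so that $h_0=\dim B$. The functor $\Hom_A(-,A)$ is exact and preserves dimension, and the Koszul complex is self-dual. Therefore $h_i=h_{k-i}$, which settles $k\leq1$. For $k=2$ the Euler characteristic of the complex is zero, so $h_1=h_0+h_2$ and $h_0+h_1+h_2=4\dim B$.
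\end{proof}

For larger $k$ we bound $\kappa(B)$ by the multiplicity $\dim A$ of $I$. Lech's inequality \cite{Le} says that $\dim A\leq e!\,\dim B$, which is too weak for our purpose. The following variant takes the number of generators into account.

\begin{prop}\label{prop:lech}
If $B$ has a presentation with $e\geq1$ variables and $e+k$ relations, then
\[
\kappa(B)\;\leq\;2\binom{k+\lceil e/2\rceil-1}{k}\dim B.
\]
\end{prop}

\begin{proof}
The complex $K(y;A)$ has dimension $2^k\dim A$, so $\kappa(B)\leq\dim A$ by \eqref{eq:reduce}.

The Brian\c con--Skoda theorem \cite{LS} states that, in a regular local ring of dimension $e\geq1$, the $e$-th power of an ideal is contained in each of its reductions. Thus $I^eA=0$. Put $a=\lceil e/2\rceil$. Then $I^aA$ lies in the annihilator of $I^aA$. Since $A$ is Gorenstein, this annihilator has the same dimension as $A/I^aA$. Hence
\[
\dim A\leq2\dim(A/I^aA).
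\]

The ideal $IA$ is generated by $y_1,\dots,y_k$. So $I^jA/I^{j+1}A$ is a $B$-module generated by the monomials of degree $j$ in the $y_i$. There are $\binom{k+a-1}{k}$ monomials of degree less than $a$, and the claim follows.
\end{proof}

\subsection{Linkage}

We need two results about a regular local ring $S$.
\begin{itemize}
\item (Peskine and Szpiro \cite{PS}.) Suppose that $S/\mathfrak a$ is Cohen--Macaulay of codimension $e$, and that $J\subsetneq\mathfrak a$ is generated by a regular sequence of length $e$. Then $J:\mathfrak a$ is linked to $\mathfrak a$, and $S/(J:\mathfrak a)$ is Cohen--Macaulay of codimension $e$.
\item (Huneke \cite{Hu}.) If $\mathfrak a$ is licci, then every non-zero Koszul homology module of a generating sequence of $\mathfrak a$ is a maximal Cohen--Macaulay $S/\mathfrak a$-module.
\end{itemize}
The next lemma is an instance of the generic linkage of Huneke and Ulrich \cite{HU}. We include the argument in the form that we need.

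\begin{lem}\label{lem:deform}
Let $I\subset S_0$ be an $\mm$-primary licci ideal. Then there are variables $t=(t_1,\dots,t_n)$ and a licci ideal $\cI$ of height $e$ in $S=S_0[t]_{(\mm,t)}$ such that
\begin{enumerate}
\item the image of $\cI$ in $S/(t)=S_0$ is $I$, and
\item $\cI_\pp$ is generated by $e$ elements for every minimal prime $\pp$ of $\cI$.
\end{enumerate}
\end{lem}

\begin{proof}
We use induction on the number of links. For a complete intersection, take $S=S_0$ and $\cI=I$.

Now let $I=J:I'$ be a link, where $J=(\alpha_1,\dots,\alpha_e)$ and the lemma holds for $I'$ with the ideal $\cI'=(g_1,\dots,g_m)\subset S'$. Write $\alpha_i=\sum_ja_{ij}\bar g_j$, where $a_{ij}\in S_0$ and $\bar g_j$ is the image of $g_j$ in $S_0$. Form $S$ by adjoining new variables $u_{ij}$ to $S'$ and localising at the origin. Let $t$ be the list of all variables adjoined to $S_0$ so far, and set
\[
\tilde\alpha_i=\sum_j(a_{ij}+u_{ij})g_j,\qquad \cI=(\tilde\alpha):\cI'S.
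\]
The elements $\tilde\alpha,t$ form a system of parameters of $S$, so they are a regular sequence. Moreover $(\tilde\alpha)\neq\cI'S$, because $J\neq I'$. By the theorem of Peskine and Szpiro, $\cI$ is linked to the licci ideal $\cI'S$, and $S/\cI$ is Cohen--Macaulay of codimension $e$.

The module $M=S/\cI'S$ is maximal Cohen--Macaulay over the Gorenstein ring $\bar S=S/(\tilde\alpha)$, and $\cI/(\tilde\alpha)=\Hom_{\bar S}(M,\bar S)$. The formation of this dual commutes with reduction modulo the regular sequence $t$ \cite[Proposition 3.3.3]{BH}. Hence the image of $\cI$ in $S_0$ is $J:I'=I$, which is (1).

For (2), let $\pp$ be a minimal prime of $\cI$, so that $\pp$ has height $e$. If $\pp$ does not contain $\cI'$, then $\cI_\pp=(\tilde\alpha)_\pp$, as required. Otherwise $\pp=\qq S$ for a minimal prime $\qq$ of $\cI'$. The $g_j$ then span the $e$-dimensional vector space $\cI'_\qq/\qq\cI'_\qq$, and the coefficients $a_{ij}+u_{ij}$ are algebraically independent over the residue field of $\qq$. By Nakayama's lemma the $\tilde\alpha_i$ generate $\cI'S_\pp$. This gives $\cI_\pp=S_\pp$, a contradiction.
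\end{proof}

\begin{prop}\label{prop:licci}
If $B$ is licci, then $\kappa(B)=\dim B$.
\end{prop}

\begin{proof}
Take $S$, $t$ and $\cI$ as in Lemma \ref{lem:deform}. Let $\tilde f_1,\dots,\tilde f_N$ generate $\cI$, with images $f_1,\dots,f_N$ in $S_0$, and put $M_i=H_i(\tilde f;S)$.

The sequence $t$ is a system of parameters of $S/\cI$. By Huneke's theorem it is regular on every non-zero $M_i$. Dividing the Koszul complex by one variable at a time, we see from the long exact homology sequences that $H_i(f;S_0)=M_i/tM_i$. As $M_i$ is maximal Cohen--Macaulay or zero, the dimension of this quotient is the multiplicity $\mult(t;M_i)$.

At a minimal prime $\pp$ of $\cI$, the ideal $\cI_\pp$ is generated by a regular sequence of length $e$. So $(M_i)_\pp$ is free of rank $\binom{N-e}{i}$ over $(S/\cI)_\pp$. The associativity formula for multiplicities \cite[\S4.7]{BH} now gives
\[
\dim H_i(f;S_0)=\binom{N-e}{i}\mult(t;S/\cI)=\binom{N-e}{i}\dim B.
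\]
Summing over $i$ and using Lemma \ref{lem:indep} finishes the proof.
\end{proof}

\section{Almost free actions}

\subsection{The model of the Borel construction}

The space $BG$ is simply connected and $H^*(X)$ is finite-dimensional. So the Borel fibration $X\to X_G\to BG$ has a relative Sullivan model
\[
(R,0)\longrightarrow\cA=(R\otimes\Lambda V,d)\longrightarrow(\Lambda V,d_0),
\]
where $H^*(\cA)=H^*(X/G)$ and $H^*(\Lambda V,d_0)=H^*(X)$ \cite[\S15]{FHT}.

\begin{lem}\label{lem:upper}
If $K$ is a differential graded $R$-module with finite-dimensional cohomology, then
\[
\dim H^*(K\otimes_R\cA)\leq b(X)\dim H^*(K).
\]
\end{lem}

\begin{proof}
We use the minimal Hirsch--Brown model \cite{AP}. Write $d=1\otimes d_0+\delta$, where $\delta$ is $R$-linear and takes values in $R^{>0}\otimes\Lambda V$. Choose a contraction of $(\Lambda V,d_0)$ onto its cohomology, and apply the homological perturbation lemma to $\delta$. The resulting series are finite in each degree, because $\delta$ raises the degree in $R$ and $\Lambda V$ is non-negatively graded. We obtain an $R$-linear homotopy equivalence between $\cA$ and a complex $R\otimes H^*(X)$ whose differential takes values in $R^{>0}\otimes H^*(X)$.

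Since $R^{>0}$ begins in degree at least $2$, this differential maps $H^j(X)$ into $R\otimes H^{<j}(X)$. Hence $K\otimes_R\cA$ is homotopy equivalent to a complex with a finite filtration whose quotients are $b(X)$ shifted copies of $K$.
\end{proof}

\subsection{Proof of the main inequality}\label{subsec:proof}

We compute the cohomology of one algebra in two ways. One computation uses the familiar fact that a Koszul complex on boundaries splits.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose homogeneous elements of $B$ that $\varphi$ maps to the characteristic classes of $x_1,\dots,x_r$, and extend them to a generating set of $B$. This gives a presentation
\[
B=P/(f_1,\dots,f_N),\qquad P=R[u_1,\dots,u_s],
\]
for which the composite $R\to P\to B\to H^*(X/G)$ is the characteristic homomorphism. Put $K=K(f;P)$, with $z_i$ in cohomological degree $|f_i|-1$. By Lemma \ref{lem:indep},
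\[
\dim H^*(K)=2^{N-r-s}\kappa(B).
\]

Choose cocycles $a_j\in\cA$ representing the classes $\varphi(u_j)$. Let $\psi:P\to\cA$ be the $R$-algebra map with $\psi(u_j)=a_j$. It induces the composite $P\to B\to H^*(X/G)$ on cohomology, so $\psi(f_i)=dv_i$ for some $v_i\in\cA$ of odd degree. Consider the commutative differential graded algebra
\[
D=(K\otimes_R\cA)\otimes\Lambda(w_1,\dots,w_s),\qquad dw_j=u_j-a_j.
\]
It is obtained from $K\otimes_R\cA$ by forming $s$ successive mapping cones of endomorphisms. Each step at most doubles the dimension of the cohomology, so Lemma \ref{lem:upper} gives
\begin{equation}\label{eq:upper}
\dim H^*(D)\leq2^s\,b(X)\dim H^*(K)=2^{N-r}\,b(X)\,\kappa(B).
\end{equation}

On the other hand, $D=\cA[u]\otimes\Lambda(w)\otimes\Lambda(z)$. The elements $u_j-a_j$ are polynomial generators of $\cA[u]$ over $\cA$. Therefore the map $\cA[u]\otimes\Lambda(w)\to\cA$ given by $u_j\mapsto a_j$ and $w_j\mapsto0$ is a quasi-isomorphism. Adjoining the $z_i$ one at a time and applying the five lemma, we get a quasi-isomorphism
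\[
D\longrightarrow\cA\otimes\Lambda(z_1,\dots,z_N),\qquad dz_i=\psi(f_i)=dv_i.
\]
The elements $z_i'=z_i-v_i$ are cocycles, and they generate the target freely as a graded commutative algebra over $\cA$. Hence
\begin{equation}\label{eq:exact}
\dim H^*(D)=\dim\bigl(H^*(\cA)\otimes\Lambda(z'_1,\dots,z'_N)\bigr)=2^N\,b(X/G).
\end{equation}
Comparing \eqref{eq:upper} with \eqref{eq:exact} proves the theorem.
\end{proof}

\subsection{Consequences}

\begin{proof}[Proof of Theorem \ref{thm:trc}]
By Propositions \ref{prop:dev} and \ref{prop:licci} and Lemma \ref{lem:closure}, every $B\in\mathcal K$ satisfies $\kappa(B)=\dim B$. Apply Theorem \ref{thm:main} to the inclusion of $B$, and note that $\dim B\leq b(X/G)$. For the last assertion, take $B=C_X=R/I_X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:few}]
Apply Theorem \ref{thm:main} to $B=C_X$, and Proposition \ref{prop:lech} with $e=r$. Since $\dim C_X\leq b(X/G)$, this gives the first inequality.

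For the second, we have $\binom{k+a}{k}\leq(k+a)^{k+a}/(k^ka^a)$, with the convention $0^0=1$. The right-hand side is non-decreasing in both variables. Taking $k\leq\theta r$ and $a=\lceil r/2\rceil-1\leq r/2$, we obtain
\[
\binom{k+\lceil r/2\rceil-1}{k}\leq\left(\frac{(1+2\theta)^{\theta+1/2}}{(2\theta)^\theta}\right)^{r}.
\]
The expression in parentheses is strictly increasing in $\theta$ and equals $2$ at $\theta=\frac12$. Hence $c_\theta>1$ for $\theta<\frac12$.
\end{proof}

\begin{ex}
Let $G$ be a torus of rank $r=2m$, and suppose that
\[
C_X\cong\bigl(\Q[x,y]/(x,y)^d\bigr)^{\otimes m}
\]
for some $d\geq2$. Each factor is licci, so Theorem \ref{thm:trc} gives $b(X)\geq2^r$, whatever the rest of the rational homotopy type of $X/G$ may be.

It is important here to use the Koszul complex on all $m(d+1)$ relations. A regular sequence of length $r$ in $I_X$ has colength at least $d^{2m}$, while $\dim C_X=\binom{d+1}{2}^m$. Applying Theorem \ref{thm:main} to the quotient by such a sequence would therefore lose a factor of at least $\bigl(2d/(d+1)\bigr)^m$.
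\end{ex}

\section{The scope of the method}\label{sec:scope}

\subsection{Relation to formality}

If a subalgebra $B\subseteq H^*(X/G)$ is a complete intersection, then its inclusion is induced by a morphism from a formal model, namely the Koszul complex of $B$. This is the situation studied in \cite{AZ}. For other members of $\mathcal K$, such a morphism need not exist.

\begin{ex}
Let $B=R/(f)$ be an even algebra that is not a complete intersection, with the $f_i$ in $\mm^2$. The algebra $K=K(f;R)$ is a relative Sullivan algebra over $R$ with finite-dimensional cohomology, and $R\to H^*(K)$ has image $B$. Suppose that $B\subseteq H^*(K)$ were induced by a morphism to $K$ from a Sullivan model of $(B,0)$. Its composite with the projection $K\to B$ would be a quasi-isomorphism, so $(B,0)$ would be a homotopy retract of $K$. The minimal model of $(B,0)$ would then be finitely generated. By a theorem of Halperin \cite{Ha77}, a finitely generated simply connected minimal model whose cohomology is an even algebra has complete intersection cohomology. This is a contradiction.
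\end{ex}

The proof of Theorem \ref{thm:main} is unaffected by this obstruction. It only uses primitives $v_i$ for the relations, and asks for no compatibility between them.

\begin{rmk}
The multiplication on $\cA$ is essential in \eqref{eq:exact}. It ensures that a polynomial which annihilates the class of $1$ acts null-homotopically on all of $\cA$. The modules of \cite{IW} have two-dimensional cohomology, so every non-zero class in them generates a complete intersection quotient of $R$. Their rank is nevertheless less than $2^r$. Thus Theorem \ref{thm:trc} has no analogue for a differential graded module with a chosen class.
\end{rmk}

\subsection{What remains open}

Theorem \ref{thm:main} cannot give the whole conjecture by way of an estimate $\kappa(C_X)\leq\dim C_X$, because that estimate can fail by an exponential factor.

\begin{ex}
Let $B=\Q[x_1,\dots,x_r]/\mm^2$, so that $N=\binom{r+1}{2}$ and $\dim B=r+1$. Grade the Koszul homology by polynomial degree. Its Euler characteristic is then the polynomial $(1-t^2)^N/(1-t)^r$, whose value at $t=\sqrt{-1}$ has modulus $2^{N-r/2}$. It follows that $\dim H_*(f;P)\geq2^{N-r/2}$, and hence that $\kappa(B)\geq2^{r/2}$.
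\end{ex}

This example limits the proof, but it does not contradict the inequality of Theorem \ref{thm:trc}. A positive answer to the following question would imply the toral rank conjecture.

\begin{qn}
Does every almost free action satisfy $b(X)\cdot\dim C_X\geq2^r\,b(X/G)$?
\end{qn}

\end{document}
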